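\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\title{\textbf{The Extended 2+1-Dimensional Gardner Equation: Moving Boundary Problems with Curved Fronts and Transverse Stability of Ermakov-Painlev\'e II Solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stefan-type problems for the extended 2+1-dimensional Gardner equation are solved globally for every sufficiently small curved deformation of an Ermakov-Painlev\'e II front. Similarity solutions which depend on an arbitrary function result. These, and the known plane solutions, are proved to be asymptotically stable under two-dimensional perturbations. The background profile need only satisfy a one-dimensional spectral bound, which is verified for layers of any width when the Ermakov coefficient is non-positive.
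\end{abstract}

\section*{I Introduction}

The Ermakov-Painlev\'e II equation goes back to \cite{R14}, and its link with Painlev\'e XXXIV is developed in \cite{RS,RCl}. It was applied to moving boundary problems for an extended mKdV equation in \cite{RB} and for an extended modified Kadomtsev-Petviashvili equation in \cite{RA}. Rogers and Carillo \cite{RC} then treated an extension of the 2+1-dimensional Gardner equation of \cite{KD}, under a constraint on its coefficients. Related problems appear in \cite{RC2,RC3}. In \cite{RA,RC} the boundaries are parallel planes and the solution depends on a single spatial combination, so that the problem solved is in effect 1+1-dimensional. General initial data, uniqueness and stability are not considered there.

Here, the boundary conditions of \cite{RC} are imposed on the full 2+1-dimensional equation, with no constraint relating its coefficients and with a curved front $x=S(y,t)$. The Theorem of Section IV gives a global solution for every front close to the plane one, a similarity solution for every small front shape, and convergence to these solutions from small initial data. The range of decay exponents is optimal for the linearised problem. As in \cite{RC}, the front is prescribed. The solutions are obtained by convergent iteration about the Ermakov-Painlev\'e II profile rather than in closed form, although one closed-form solution with parabolic boundaries is given in Section VII.

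The basic estimate is a form of Kato smoothing \cite{K}. Such estimates have been used for the Korteweg-de Vries equation with general boundary conditions \cite{CSZ}, with weights that vanish at an endpoint \cite{CPR} and with moving endpoints \cite{DL}. The dissipation of the linear KP-II equation on a bounded domain is exploited in \cite{GM}, and transverse stability of KP-II line solitons on the plane is due to Mizumachi \cite{M}. That similarity variables shift a neutral spectrum is familiar from parabolic theory \cite{GW}. The present argument rests on two observations. The multiplier $-(xu_x)_x$ is adapted to the flux conditions of \cite{RC} and gains a full transverse derivative. Moreover, each transverse Fourier mode spends only a bounded logarithmic time at those frequencies where a transverse instability could act.

\section*{II The extended 2+1-dimensional Gardner equation}

With the nonlocal term denoted by $W$, the equation of \cite{RC} reads
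\begin{equation}
\begin{gathered}
V_{\bar t}+V_{\bar x\bar x\bar x}+6\beta_0VV_{\bar x}-\tfrac32\beta^2V^2V_{\bar x}+3W_{\bar y}-3\beta WV_{\bar x}
+\lambda(\bar t+a)^{-2}(V+\delta)^{-4}V_{\bar x}=0,\\
W_{\bar x}=V_{\bar y},
\end{gathered}\tag{2.1}
\end{equation}
where $\beta\neq0$. Set
\begin{equation}
\begin{gathered}
x=\bar x+\eta\bar y-\sigma\bar t,\quad y=\bar y-6\eta\bar t,\quad t=\bar t+a,\quad u=V+\delta,\quad w=W-\eta u,\\
\eta=2\beta_0/\beta+\beta\delta,\qquad \sigma=3\eta^2-6\beta_0\delta-\tfrac32\beta^2\delta^2 .
\end{gathered}\tag{2.2}
\end{equation}
Then $w_x=u_y$ and $W_{\bar y}=\eta^2u_x+2\eta u_y+w_y$. The terms in $u_y$, $uu_x$ and $u_x$ cancel, and (2.1) becomes
\begin{equation}
u_t+J_x+3w_y-3\beta wu_x=0,\quad w_x=u_y,\qquad
J:=u_{xx}-\tfrac12\beta^2u^3-\tfrac13\lambda t^{-2}u^{-3}.\tag{2.3}
\end{equation}
In \cite{RC} the values $\delta=-1/2$, $\sigma=3/2$ are fixed in advance, and this produces the constraint on $\beta_0,\beta$ imposed there. With (2.2) no constraint is needed.

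\section*{III Ermakov-Painlev\'e II symmetry reduction}

The ansatz $u=t^{-1/3}\Psi(z)$, $z=x/t^{1/3}$, $w=0$ reduces (2.3), after one integration, to
\begin{equation}
\Psi''=\tfrac12\beta^2\Psi^3+\tfrac13z\Psi+\tfrac13\lambda\Psi^{-3}+K,\qquad K\in\mathbb R.\tag{3.1}
\end{equation}
For $K=0$ this is a scaled Ermakov-Painlev\'e II equation. In what follows $K$ is arbitrary and $\Psi$ is a fixed positive solution on $[0,\gamma]$. Such solutions always exist for small $\gamma$. If $\lambda<0$ they exist for every $\gamma$ and all positive end values, since small and large positive constants are lower and upper solutions.

Put
\[
c(z)=\tfrac32\beta^2\Psi^2+\tfrac13z-\lambda\Psi^{-4},\qquad Bv=\big(v''(\gamma),\ v''(0)-c(0)v(0)\big).
\]
Perturbations independent of $y$ will be seen to lead to the eigenvalue problem
\begin{equation}
\mu v+v'''-(cv)'=0,\qquad v(\gamma)=0,\quad Bv=0.\tag{3.2}
\end{equation}
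Let $\mu_*$ be the supremum of $\re\mu$ over its eigenvalues. The solution of $v''=cv$ with $v(\gamma)=0$, $v'(\gamma)=1$ is an eigenfunction with $\mu=0$, so that $\mu_*\ge0$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $c\ge-\pi^2/(4\gamma^2)$ on $[0,\gamma]$, or if $c'\ge0$ there, then $\mu_*=0$. In particular, $\mu_*=0$ when $\lambda\le0$, when $\lambda>0$ and $\Psi'\ge0$, and when a given profile is restricted to a sufficiently short interval.}

\medskip\noindent\emph{Proof.} Let $\mu\ne0$ be an eigenvalue and $\varphi=\int_\gamma^zv$. Integration of (3.2) gives $\mu\varphi+\varphi'''-c\varphi'=0$, with $\varphi(\gamma)=\varphi'(\gamma)=0$. The condition at $z=0$ then gives $\varphi(0)=0$. Multiplication by $h\bar\varphi$, with $h$ real, yields
\[
\re\mu\int h|\varphi|^2+\frac32\int h'|\varphi'|^2+\frac12h(0)|\varphi'(0)|^2=\frac12\int(h''-ch)'|\varphi|^2 .
\]
If $c'\ge0$, take $h=1$. In the other case take $h''=ch$, $h(0)=0$, $h'(0)=1$. A zero $z_0<\gamma$ of $h'$ would give
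\[
0=\int_0^{z_0}(h'^2+ch^2)\ge\frac{\pi^2}{4}\big(z_0^{-2}-\gamma^{-2}\big)\int_0^{z_0}h^2>0,
\]
so $h$ is increasing. In both cases $\re\mu\le0$. Finally, $c>0$ if $\lambda\le0$, while $c'=\frac13+(3\beta^2\Psi+4\lambda\Psi^{-5})\Psi'$. \hfill$\square$

\section*{IV A class of moving boundary problems with curved fronts}

The system (2.3) is now considered in the region
\[
0<x<S(y,t)=\gamma\,t^{1/3}\,r(y,t),\qquad y\in\mathbb R,
\]
where $r>0$ is prescribed.

\subsubsection*{Boundary Conditions}

\paragraph{I} $J=L\,S_t/S$ \ on $x=S(y,t)$.

\paragraph{II} $u=P/S$ and $w=0$ \ on $x=S(y,t)$.

\paragraph{III} $J=H/t$ \ on $x=0$.

\medskip
The condition $w=0$ fixes the antiderivative in the nonlocal term. It is the relation $W=\eta u$ of \cite{RC}, here required on the front only. For $r\equiv1$, the plane solution of Section III satisfies I--III precisely when
\begin{equation}
P=\gamma\Psi(\gamma),\qquad H=K,\qquad L=P+3K.\tag{4.1}
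\end{equation}
These values are retained for curved fronts. The case $r\equiv1$, $K=0$ is the problem of \cite{RC}.

\subsubsection*{Reduction to a Fixed Strip}

Introduce
\[
z=\frac{x}{t^{1/3}r},\quad s=\log t,\quad u=\frac{U}{t^{1/3}r},\quad U=\Psi(z)+v(z,y,s),\quad \varphi=\int_\gamma^zv\,dz .
\]
In the variables $(z,y,s)$, let a prime denote $\partial_z$ and put
\[
T=\partial_s,\qquad D=e^{2s/3}\partial_y,\qquad p=Dr/r,\qquad q=Tr/r .
\]
Condition II and the relation $w_x=u_y$ are equivalent to
\[
v(\gamma)=0,\qquad w=t^{-2/3}\Omega,\qquad \Omega=D\varphi+p(P-zU).
\]
On multiplication by $t^{4/3}r^4$, the first equation of (2.3) becomes
\begin{equation}
\begin{aligned}
r^3\big[Tv-(\tfrac13+q)(zU)'\big]+U'''&-\tfrac32\beta^2U^2U'+\lambda r^6U^{-4}U'\\
&+3r^4(D\Omega-pz\Omega')-3\beta r^2\Omega U'=0 .
\end{aligned}\tag{4.2}
\end{equation}
Conditions I and III become
\begin{equation}
U''-\tfrac12\beta^2U^3-\tfrac13\lambda r^6U^{-3}=
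\begin{cases}Lr^3(\frac13+q),&z=\gamma,\\ Hr^3,&z=0.\end{cases}\tag{4.3}
\end{equation}
Define
\begin{equation}
\cL v=r^3Tv+v'''+3r^4D^2\varphi-(cv)'-3\beta\Psi'D\varphi .\tag{4.4}
\end{equation}
Then (4.2) and (4.3) take the form
\begin{equation}
(\cL v,Bv)=\cN(v):=(N(v),N_b(v)),\qquad v(\gamma)=0,\tag{4.5}
\end{equation}
where
\begin{align*}
N(v)={}&r^3(\tfrac13+q)(zU)'-\Psi'''+\tfrac32\beta^2U^2U'-\lambda r^6U^{-4}U'-(cv)'\\
&-3r^4\big[(Dp)(P-zU)-2pzDv+p^2z(zU)'\big]+3\beta(r^2\Omega U'-\Psi'D\varphi),
\end{align*}
and $N_b(v)$ is the value of $Bv$ dictated by (4.3). Apart from the term $6r^4pzDv$, the components of $\cN$ are analytic functions of $(r-1,p,q,Dp)$ and of $(v,v',D\varphi)$, with coefficients smooth in $z$. By (3.1) and (4.1), they vanish to second order in the latter group of arguments when the former group is zero.

\subsubsection*{Statement of the Result}

Let $\zeta=y/t^{2/3}$, so that $d\zeta=e^{-2s/3}dy$ at fixed $s$. For $n\in\mathbb Z$ put
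\[
\|h\|_{m,n}^2=\sum_{i+j\le m}\int_n^{n+1}\!\!\int_{\mathbb R}|D^jT^ih|^2\,d\zeta\,ds,\qquad \ep=\sup_n\|r-1\|_{12,n}.
\]
No attempt is made to minimise the number of derivatives. The scaling
\begin{equation}
(y,s)\mapsto(e^{-2n/3}y,\ s-n)\tag{4.6}
\end{equation}
preserves $T$, $D$ and $\zeta$. It shows that $\|\cdot\|_{m,n}$ is equivalent to the norm of $H^m(\mathbb R\times(0,1))$, uniformly in $n$. Hence the space $\cA_n$ with norm $\|\cdot\|_{2,n}$ is an algebra of bounded, uniformly continuous functions. Set
\[
\cX_n=\{v\in H^2(0,\gamma;\cA_n):\ Dv\in L^2(0,\gamma;\cA_n),\ v(\gamma)=0\},\qquad
\cY_n=L^2(0,\gamma;\cA_n)\times\cA_n^2 .
\]
A \emph{solution} is a function $v$ which has the regularity of $\cX_n$ on each bounded interval of $s$, has $U>0$, and satisfies (4.5). The equation then gives $v'''\in L^2$ locally in $s$, so that $Bv$ is defined.

By scaling, initial data may be posed at $t=1$. For small $v_0\in H^{12}((0,\gamma)\times\mathbb R)$, let $v_1,v_2$ be the values of $Tv,T^2v$ at $s=0$ computed from (4.2). Put
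\[
v^\flat=\chi_0(s)\big(v_0+sv_1+\tfrac12s^2v_2\big),
\]
where $\chi_0\in C_c^\infty(-1,1)$ equals $1$ near $0$. The datum $v_0$ is \emph{compatible} if $v^\flat(\gamma)=0$ and if $Bv^\flat-N_b(v^\flat)$ and its first $s$-derivative vanish at $s=0$. These are the usual corner conditions. For example, if $r\equiv1$ near $s=0$, they hold for every small $v_0\in C_c^\infty((0,\gamma)\times\mathbb R)$ with $\int_0^\gamma v_0\,dz\equiv0$.

\medskip\noindent\textbf{Theorem.} \emph{Suppose that $\mu_*<1/3$, and let $0<\theta<1/3-\mu_*$. There are constants $\ep_0,\varrho,C>0$ such that the following hold for every front with $\ep\le\ep_0$.}
\begin{enumerate}
\item[(a)] \emph{The problem (2.3), I--III has a solution $v_*$, defined for all $t>0$, with $\sup_n\|v_*\|_{\cX_n}\le C\ep$. It is the only solution on $t>0$ with $\sup_n\|v\|_{\cX_n}\le\varrho$.}
\item[(b)] \emph{If $S=\gamma t^{1/3}\big(1+\Gamma(y/t^{2/3})\big)$, then the corresponding $u_*$ is a similarity solution,
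\[
u_*=t^{-1/3}\,\mathcal U\big(x/t^{1/3},\,y/t^{2/3}\big).
\]}
\item[(c)] \emph{For every compatible $v_0$ with $\|v_0\|_{H^{12}}\le\ep_0$ there is exactly one solution on $t\ge1$ with $v|_{t=1}=v_0$. It satisfies $\|v-v_*\|_{\cX_n}\le C(\ep+\|v_0\|_{H^{12}})e^{-\theta n}$ for $n\ge0$, and hence
\begin{equation}
\sup_{x,y}|u-u_*|\le C(\ep+\|v_0\|_{H^{12}})\,t^{-1/3-\theta}.\tag{4.7}
\end{equation}}
\end{enumerate}

In the cases listed in Lemma 1 the spectral hypothesis holds and any $\theta<1/3$ is allowed. For $r\equiv1$ one has $v_*=0$, and (c) asserts the asymptotic stability of the solutions of \cite{RC} in 2+1 dimensions. In (b), $\Gamma$ may be a small multiple of any Schwartz function. Thus the plane solution belongs to an infinite-dimensional family of stable similarity solutions, all with the same constants $L,P,H$.

\section*{V The linearised problem}

The main step in the proof is the following result, in which $\mu_*$ is unrestricted.

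\medskip\noindent\textbf{Proposition.} \emph{Let $\omega<1/3-\mu_*$ and let $\ep$ be sufficiently small. Let $F=(f,g)$ have the regularity of $\cY_n$ on the whole $s$-axis and be supported in $|s|\le1$. Then the problem $(\cL v,Bv)=F$, $v(\gamma)=0$ has exactly one solution which is locally of class $\cX_n$ and vanishes for large negative $s$. This solution vanishes before the support of $F$, and
\begin{equation}
\|v\|_{\cX_n}\le Ce^{-\omega n}\|F\|,\qquad \|F\|:=\|F\|_{\cY_{-1}}+\|F\|_{\cY_0}.\tag{5.1}
\end{equation}}

Throughout this section $\nu=1/3-\omega>\mu_*\ge0$. The derivatives $D^jT^i(r-1)$ with $i+j\le3$ are bounded pointwise by $C\ep$.

\subsubsection*{The Energy Inequality}

At fixed $s$, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(dz\,dy)$, and let $|Bv|$ be the norm of $Bv$ in $L^2(dy)$. Put
\[
Mv=-(zv')',\quad E(v)=\langle r^3v',zv'\rangle,\quad \cD(v)=\|v\|^2+\|v'\|^2+\|v''\|^2+\|Dv\|^2 .
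\]
Since $v(\gamma)=0$, we have $\|v\|^2=-2\langle v,zv'\rangle$, whence $\|v\|^2\le CE(v)$. Call $v$ \emph{regular} if $v(\gamma)=0$ and, locally in $s$, the functions $v,Tv,Dv$ lie in $L^2H^2_z$ while $v'''$ and $D^2v$ lie in $L^2$. Solutions of class $\cX_n$ are regular.

\medskip\noindent\textbf{Lemma 2.} \emph{For regular $v$,
\begin{equation}
\langle\cL v,Mv\rangle\ge\tfrac12\frac{dE}{ds}+C^{-1}\cD(v)-C\|v\|^2-C|Bv|^2,\tag{5.2}
\end{equation}
and consequently
\begin{equation}
\frac{dE}{ds}+C^{-1}\cD(v)\le C\big(\|v\|^2+\|\cL v\|^2+|Bv|^2\big).\tag{5.3}
\end{equation}}

\noindent\emph{Proof.} If $\psi(\gamma)=0$, then $\langle\psi,Mv\rangle=\langle\psi',zv'\rangle$. This applies to $\psi=r^3Tv$, $r^4D^2\varphi$ and $\Psi'D\varphi$. Since $r$ does not depend on $z$, integration by parts gives
\begin{align*}
\langle r^3Tv,Mv\rangle&=\tfrac12\,dE/ds-\tfrac12\langle(Tr^3)v',zv'\rangle,\\
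\langle v''',Mv\rangle&=\tfrac32\|v''\|^2-\int_{\mathbb R}\big[\tfrac12zv''^2+v'v''\big]_0^\gamma\,dy,\\
\langle3r^4D^2\varphi,Mv\rangle&=\tfrac32\|r^2Dv\|^2-3\langle(Dr^4)Dv,zv'\rangle,\\
|\langle\Psi'D\varphi,Mv\rangle|&\le C\|Dv\|\,\|v'\|,\\
|\langle(cv)',Mv\rangle|&\le C(\|v\|+\|v'\|)(\|v'\|+\|v''\|).
\end{align*}
The traces $v''(\gamma)$ and $v''(0)-c(0)v(0)$ are the components of $Bv$. The norms of $v'$ and of the traces $v(0)$, $v'(0)$, $v'(\gamma)$ are bounded by an arbitrarily small multiple of $\|v''\|$ plus $C\|v\|$. Young's inequality now gives (5.2), and (5.3) follows from $\|Mv\|^2\le C\cD(v)$. \hfill$\square$

\medskip
The uniqueness asserted in the Proposition follows from (5.3) and Gronwall's inequality.

\subsubsection*{The Plane Front}

\noindent\textbf{Lemma 3.} \emph{Let $v(z,s)$ be independent of $y$, regular as a function of $(z,s)$, and zero for large negative $s$. Put $f_0=v_s+v'''-(cv)'$. Then, with $C$ independent of $\tau$,
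\begin{equation}
\int_{-\infty}^\tau e^{-2\nu s}\|v\|_{H^2_z}^2\,ds\le C\int_{-\infty}^\tau e^{-2\nu s}\big(\|f_0\|^2+|Bv|^2\big)ds .\tag{5.4}
\end{equation}}

\noindent\emph{Proof.} Consider $\mu v+v'''-(cv)'=f$, $v(\gamma)=0$, $Bv=g$, with $\re\mu\ge0$. Testing with $M\bar v$ as in Lemma 2 gives $\|v\|_{H^2}\le C(\|v\|+\|f\|+|g|)$. The equation gives $|\mu|\,\|v\|_{H^{-1}}\le C(\|v\|_{H^2}+\|f\|)$. For any $\iota>0$,
\begin{equation}
\|v\|\le\iota\|v\|_{H^2}+C_\iota\|v\|_{H^{-1}}.\tag{5.5}
\end{equation}
Hence $\|v\|_{H^2}\le C(\|f\|+|g|)$ when $|\mu|$ is large. The eigenvalues are the zeros of an entire determinant, so only finitely many lie in $\re\mu\ge0$, and $\mu_*$ is attained. None lies in $\re\mu\ge\nu$. The solution operator $(f,g)\mapsto v\in H^2$ is therefore holomorphic and uniformly bounded in that half-plane.

Now cut off $v(z,s)$ smoothly after time $\tau$ and take the Laplace transform. By the Paley-Wiener theorem, the part of the data supported in $s>\tau$ contributes nothing for $s<\tau$. Plancherel's theorem on $\re\mu=\nu$, applied to the remaining part, gives (5.4). \hfill$\square$

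\medskip
For fixed $\tau$, let a subscript $\nu$ indicate the $L^2$ norm in time with measure $e^{-2\nu s}ds$ on $(-\infty,\tau)$. Write
\[
\tn{v}^2=\int_{-\infty}^\tau e^{-2\nu s}\cD(v)\,ds,
\]
and let $\cL_1$ be the operator (4.4) with $r\equiv1$.

\medskip\noindent\textbf{Lemma 4.} \emph{If $v$ is regular and vanishes for large negative $s$, then, with $C$ independent of $\tau$,
\begin{equation}
\tn{v}\le C\big(\|\cL_1v\|_\nu+|Bv|_\nu\big).\tag{5.6}
\end{equation}}

\noindent\emph{Proof.} Take the Fourier transform in $y$. It suffices to prove (5.6) for each frequency $k\ne0$, with a constant independent of $k$. The operator $D$ becomes multiplication by $i\kappa$, where $\kappa=ke^{2s/3}$. On taking real parts in the proof of Lemma 2, one obtains (5.3) for the single mode, with $\cD(v)$ equivalent to $\|v\|^2_{H^2}+\kappa^2\|v\|^2$. Let $R^2$ denote $\|\cL_1v\|_\nu^2+|Bv|_\nu^2$ for this mode. Fix $0<\kappa_0<1<\kappa_1$, independent of $k$, and divide $(-\infty,\tau)$ into at most three intervals.

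(i) $|\kappa|\le\kappa_0$. The terms of $\cL_1v$ which contain $\kappa$ have norm at most $C\kappa_0\|v\|$. For small $\kappa_0$ they are absorbed in (5.4), applied up to the end of this interval. Thus $\int e^{-2\nu s}\|v\|^2ds\le CR^2$ over the interval. By (5.3), $e^{-2\nu s}E\le CR^2$ at its right endpoint.

(ii) $\kappa_0\le|\kappa|\le\kappa_1$. This interval has length at most $\frac32\log(\kappa_1/\kappa_0)$, whatever the value of $k$. By (5.3), the bound $\|v\|^2\le CE$ and Gronwall's inequality, $e^{-2\nu s}E\le CR^2$ throughout. Again $\int e^{-2\nu s}\|v\|^2ds\le CR^2$.

(iii) $|\kappa|\ge\kappa_1$. For large $\kappa_1$, the term $C\|v\|^2$ in (5.3) is absorbed by the term $\kappa^2\|v\|^2$ on the left.

Multiplication of (5.3) by $e^{-2\nu s}$ and integration over $(-\infty,\tau)$ now gives (5.6). \hfill$\square$

\subsubsection*{Curved Fronts: Existence}

Suppose first that $F$ is supported in $|s|\le2$ and that all its derivatives in $(y,s)$ are square integrable. Fix $\tau>2$. Outside $[-3,\tau]$, cut off $r-1$, and modify the factor $e^{2s/3}$ in $D$ so that it is bounded above and below and has bounded derivatives. The proof of Lemma 2 still applies. Constants in this subsection may depend on $\tau$.

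Let $\cH=L^2(\mathbb R^2;e^{-2\Lambda s}dy\,ds)$, and let a subscript $\Lambda$ indicate integration in $s$ against $e^{-2\Lambda s}$. For large $\Lambda$, (5.2) and $\|v\|^2\le CE$ give
\begin{equation}
\langle\cL v,Mv\rangle_\Lambda+C|Bv|_\Lambda^2\ge C^{-1}\int_{\mathbb R}e^{-2\Lambda s}\big(\cD(v)+\Lambda E(v)\big)ds,\tag{5.7}
\end{equation}
with $C$ independent of $\Lambda$. Let $\Pi_\ell$ be the orthogonal projection of $\cH$ onto those $h$ for which the Fourier transform of $e^{-\Lambda s}h$ is supported in the disc of radius $\ell$. It commutes with $\partial_y$ and $\partial_s$, which are bounded on its range. Consider
\begin{equation}
\Pi_\ell\cL v=\Pi_\ell f,\quad Bv=\Pi_\ell g,\quad v(\gamma)=0,\qquad v\in H^3(0,\gamma;\Pi_\ell\cH).\tag{5.8}
\end{equation}
This is a boundary value problem in $z$ with bounded operator coefficients.

The scalar operator $\partial_z^3+\Lambda$ also satisfies (5.7), with $\|Dv\|^2$ omitted. Its two-point problem thus has no kernel and is solved by a Green's function. For all convex combinations of this operator and $\Pi_\ell\cL$, testing with $Mv$ bounds the $H^2_z$ norm of $v$ uniformly by the data, and the equation then bounds $v'''$. The method of continuity \cite[Theorem 5.2]{GT} states that surjectivity persists along a segment of bounded operators which are uniformly bounded below. Hence (5.8) has a solution.

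Apply (5.7) to $\partial^\alpha v$, where $\partial=(\partial_y,\partial_s)$ and $|\alpha|\le3$. Since $M\partial^\alpha v$ takes values in $\Pi_\ell\cH$,
\[
\langle\cL\partial^\alpha v,M\partial^\alpha v\rangle_\Lambda=\langle\partial^\alpha f-[\partial^\alpha,\cL]v,\ M\partial^\alpha v\rangle_\Lambda .
\]
The commutator is a sum of terms $\partial^{\alpha'}v$ and $\partial_y\partial^{\alpha'}\varphi$ with $|\alpha'|\le3$. Their coefficients are bounded together with their $z$-derivatives. The pairings of these terms with $M\partial^\alpha v$ are bounded respectively by
\[
CE(\partial^{\alpha'}v)^{1/2}\cD(\partial^\alpha v)^{1/2}\qquad\text{and}\qquad C\cD(\partial^{\alpha'}v)^{1/2}E(\partial^\alpha v)^{1/2},
\]
the second after one integration by parts in $z$. On summation over $\alpha$, both are absorbed if $\Lambda$ is large. Therefore $\sum_{|\alpha|\le3}\int e^{-2\Lambda s}\cD(\partial^\alpha v)\,ds$ is bounded independently of $\ell$. By (5.8), so is $\|v'''\|_\Lambda$. A weak limit as $\ell\to\infty$ solves $(\cL v,Bv)=F$, $v(\gamma)=0$.

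Before the support of $F$, (5.3) shows that $e^{-2\Lambda s}E$ is non-increasing. As it is integrable near $-\infty$, it vanishes there. By uniqueness, the solutions for different $\tau$ agree on their common range. They define a solution of the unmodified problem for all $s$, and $D^jT^iv$ is regular for $i+j\le2$.

\subsubsection*{Curved Fronts: Decay}

Constants are now independent of $\tau$ again. List the operators $Z=D^jT^i$ with $i+j\le2$ in the order
\[
1,\quad D,\quad T,\quad D^2,\quad DT,\quad T^2,
\]
and put $Q=\sum_Z\tn{Zv}$, which is finite. We claim that
\begin{equation}
\|\cL Zv\|_\nu+\tn{Zv}\le CR_Z,\qquad R_Z:=\|F\|+\ep Q+\sum_{Z'\text{ before }Z}\tn{Z'v}.\tag{5.9}
\end{equation}
For $Z=1$ this follows from Lemma 4, because
\[
\cL_1v=f-(r^3-1)Tv-3(r^4-1)D^2\varphi .
\]
Let $Z\neq1$ and assume (5.9) for the earlier operators. We have $BZv=Zg$ and $TD=D(T+\frac23)$. In $\cL Zv-Zf$, the terms in which a derivative falls on $r$ are bounded by $C\ep Q$. The remaining terms are bounded multiples of
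\[
D^jT^iv\ \ (\text{only if }j\ge1),\qquad D^{j+2}T^l\varphi,\qquad D^{j+1}T^l\varphi\qquad(l<i).
\]
Each has the form $DZ'v$ or $DZ'\varphi$ with $Z'$ before $Z$. Hence $\|\cL Zv\|_\nu\le CR_Z$, and (5.3) gives
\begin{equation}
\tn{Zv}\le C\big(R_Z+\|Zv\|_\nu\big).\tag{5.10}
\end{equation}
If $j\ge1$, then $\|Zv\|_\nu\le\tn{D^{j-1}T^iv}\le R_Z$. If $Z=T^i$, solve (4.4), applied to $T^{i-1}v$, for $T^iv$. The weighted $L^2H_z^{-1}$ norm of $T^iv$ is then at most
\[
C\big(\|\cL T^{i-1}v\|_\nu+\tn{T^{i-1}v}+\tn{DT^{i-1}v}\big)\le CR_Z .
\]
By (5.5), $\|T^iv\|_\nu\le\iota\tn{T^iv}+C_\iota R_Z$, and the first term is absorbed in (5.10). This proves (5.9).

Successive use of (5.9) gives $Q\le C\|F\|+C\ep Q$. Thus $Q\le C\|F\|$ for small $\ep$ and all $\tau$. Since
\[
e^{-2\nu s}\,dy=e^{2\omega s}\,d\zeta,
\]
this is (5.1). A general $F$ is approximated by mollification in $(y,s)$, and the estimate allows passage to the limit. The Proposition is proved. \hfill$\square$

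\medskip
It is remarked that, for $r\equiv1$, (5.1) fails whenever $\omega>1/3-\mu_*$. Take an eigenpair $(\mu,v_\mu)$ of (3.2) with $\re\mu=\mu_*$, a non-zero Schwartz function $\psi$, and a smooth $\chi$ with $\chi=0$ for $s\le\frac14$ and $\chi=1$ for $s\ge\frac34$. Set
\[
v=k^{1/2}\chi(s)e^{\mu s}v_\mu(z)\psi(ky).
\]
Then $Bv=0$. On each bounded interval of $s$, $\cL_1v$ differs by $O(k)$ from the term containing $d\chi/ds$, whose norm stays bounded as $k\to0$. By the Proposition, $v$ is within $O(k)$ in $\cX_n$ of the solution generated by that term. On the other hand, $\|v\|_{\cX_n}\ge C^{-1}e^{(\mu_*-1/3)n}$ for $n\ge1$, uniformly in $k$. The assertion follows on letting $k\to0$ and then $n\to\infty$. In particular, the linearised problem is unstable if $\mu_*>1/3$. The borderline case $\mu_*=1/3$ is not decided here.

\section*{VI Global solution and stability}

The Theorem is now proved. Fix $\omega$ with $\theta<\omega<1/3-\mu_*$. Given $F$ with $\sup_n\|F\|_{\cY_n}<\infty$, decompose it by a smooth partition of unity subordinate to the intervals $(m-1,m+1)$, $m\in\mathbb Z$. Apply the Proposition to each piece by means of (4.6), and sum. This defines a solution $\cG F$ of $(\cL v,Bv)=F$ with
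\begin{equation}
\|\cG F\|_{\cX_n}\le C\sum_{m\le n+1}e^{-\omega(n-m)}\|F\|_{\cY_m}.\tag{6.1}
\end{equation}
Moreover, $\cG F$ vanishes before the support of $F$.

For $v\in\cX_n$, the functions $v,v',D\varphi$ belong to $C([0,\gamma];\cA_n)$. Expand $\cN$ in power series in the algebra $\cA_n$, and use the structure noted after (4.5). For $v,\tilde v$ of norm at most a small $\varrho$, this gives
\begin{equation}
\|\cN(0)\|_{\cY_n}\le C\ep,\qquad \|\cN(v)-\cN(\tilde v)\|_{\cY_n}\le C(\ep+\varrho)\|v-\tilde v\|_{\cX_n}.\tag{6.2}
\end{equation}
Such $v$ have $U>0$. In the sequel $\varrho$ is chosen small, and then $\ep_0$ is chosen small relative to $\varrho$.

\subsubsection*{Attraction}

Let $v,\tilde v$ be solutions for $s\ge0$ with $\cX_n$ norms at most $\varrho$, and let $d=v-\tilde v$. With $\chi$ as above,
\[
(\cL,B)(\chi d)=\chi\big(\cN(v)-\cN(\tilde v)\big)+\big(r^3(T\chi)d,\ 0\big).
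\]
By uniqueness, $\chi d$ is the image of the right-hand side under $\cG$. Writing $d_n=\|d\|_{\cX_n}$, we find for $n\ge1$ that
\[
d_n\le Ce^{-\omega n}d_0+C(\ep+\varrho)\sum_{1\le m\le n+1}e^{-\omega(n-m)}d_m .
\]
Multiply by $e^{\theta\min(n,n_0)}$ and take the supremum over $n$, which is finite. Since $\theta<\omega$ and $\ep+\varrho$ is small, the sum is absorbed, uniformly in $n_0$. Letting $n_0\to\infty$ gives
\begin{equation}
\|v-\tilde v\|_{\cX_n}\le Ce^{-\theta n}\|v-\tilde v\|_{\cX_0},\qquad n\ge0.\tag{6.3}
\end{equation}

\subsubsection*{Parts (a) and (b)}

By (6.1) and (6.2), the map $v\mapsto\cG\cN(v)$ is a contraction of the ball $\sup_n\|v\|_{\cX_n}\le\varrho$. Its fixed point $v_*$ has norm at most $C\ep$. If $v$ is another solution in this ball, (6.3) started at time $-m$ gives $\|v-v_*\|_{\cX_n}\le C\varrho\,e^{-\theta(n+m)}$. Letting $m\to\infty$ shows that $v=v_*$.

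If $r$ depends on $\zeta$ alone, (4.5) is invariant under (4.6) for every real $n$. The transforms of $v_*$ are solutions of norm at most $2C\ep\le\varrho$, and so coincide with $v_*$. Hence $v_*$ depends only on $(z,\zeta)$, which is (b).

\subsubsection*{Part (c)}

The function $v_2$ lies in $H^5$. The norms of $v^\flat$ in $\cX_n$ and of $(\cL,B)v^\flat$ in $\cY_n$ are therefore at most $C(\ep+\|v_0\|_{H^{12}})$. By construction and compatibility, the residual $\cN(v^\flat)-(\cL,B)v^\flat$ and its first $s$-derivative vanish at $s=0$. Its restriction to $s>0$, extended by zero, is thus an admissible datum $F_0$, and it obeys the same bound.

On the ball of radius $\varrho/2$ of functions $h$ which vanish for $s<0$, the map
\[
h\mapsto\cG\big(F_0+\cN(v^\flat+h)-\cN(v^\flat)\big)
\]
is a contraction, by (6.1) and (6.2). Its fixed point gives a solution $v=v^\flat+h$ on $s\ge0$, with $v|_{s=0}=v_0$ and with norms at most $C(\ep+\|v_0\|_{H^{12}})$. The decay follows from (6.3). The bound (4.7) follows from $u-u_*=(v-v_*)/(t^{1/3}r)$ and the embedding of $\cX_n$ in $L^\infty$.

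Finally, let $\tilde v$ be any solution with the same datum, not assumed small. Suppose that it agrees with $v$ up to a time $s_1\ge0$. By uniform continuity, $\tilde v$, $\tilde v'$ and $D\tilde\varphi$ are bounded by $C\varrho$ for a short time after $s_1$. During that time, $d=v-\tilde v$ satisfies
\[
\|\cL d\|^2+|Bd|^2\le C(\ep+\varrho)^2\cD(d).
\]
Then (5.3) gives $dE(d)/ds\le CE(d)$, and so $d=0$ there. By continuation, $\tilde v=v$ for all $s\ge0$. This completes the proof. \hfill$\square$

\section*{VII An exact solution with parabolic boundaries}

When $\lambda<0$, the system (2.3) also has a closed-form solution with boundaries that are not close to planes. Define $A>0$ and $m$ by
\[
A^4=-\tfrac43\lambda,\qquad 2+24m+3\beta^2A^2=0,
\]
and, for $X:=x-my^2/t>0$, set
\begin{equation}
u=A\,(X/t)^{1/2},\qquad w=-\frac{2my}{t}\,u-\frac{\beta mA^2y^2}{2t^2}.\tag{7.1}
\end{equation}
Then $w_x=u_y$ and $uu_x=A^2/(2t)$, while the choice of $A$ gives $J=-\frac12\beta^2u^3$. Substitution yields
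\[
u_t+J_x+3w_y-3\beta wu_x=(2+24m+3\beta^2A^2)\Big(\frac{my^2}{2t^2}\,u_x-\frac{u}{4t}\Big)=0 .
\]
Consider the layer $\gamma_0t^{1/3}<X<S(t)=\gamma t^{1/3}$, where $0<\gamma_0<\gamma$. The three conditions of \cite{RC} hold on its parabolic boundaries: $J=L\dot S/S$ and $u=P/S$ on $X=S$, and $J=H/t$ on $X=\gamma_0t^{1/3}$. The constants are
\[
P=A\gamma^{3/2},\qquad L=-\tfrac32\beta^2A^3\gamma^{3/2},\qquad H=-\tfrac12\beta^2A^3\gamma_0^{3/2}.
\]
In this example the nonlocal term is normalised by (7.1) rather than by $w=0$ on the front.

\section*{VIII Temporal modulation}

Modulated versions of (2.1) are generated in \cite{RC} by involutory transformations which derive from \cite{ARRO}. For (2.3) these take the form
\[
dt^*=\rho^{-2}dt,\qquad u^*=u/\rho,\qquad w^*=w/\rho,\qquad \rho^*=1/\rho,
\]
with $x,y$ unchanged and $\rho(t)$ smooth and positive. They map solutions and boundary conditions bijectively to those of the modulated problem. All three parts of the Theorem therefore carry over, with the right-hand side of (4.7) divided by $\rho(t)$ and with $t=t(t^*)$.

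\end{document}
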